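\documentclass[english]{lipics-v2021}
\nolinenumbers
\hideLIPIcs

\newcommand{\T}{\mathcal{T}}
\newcommand{\cellquery}{\textsc{Cell Query}}

\title{Simpler Nearest Neighbor Searching in a Dynamic Simple Polygon}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}

\maketitle

\begin{abstract}
Let $S$ be a set of $n$ point sites in a simple polygon $P$ with $m$ vertices. We want to find the site geodesically closest to a query point, while sites are added to $S$ and barriers, that is, segments attached to the boundary, are added to $P$. De Berg and Staals solved this problem in near-linear space, with $\tilde O(n^{3/4}+m^{3/4})$ amortized update time and $\tilde O(n^{3/4}+m^{1/4}n^{1/2})$ expected query time. Most of their work goes into searching regions that are bounded by shortest paths.

We give a much shorter proof of their theorem, with no loss in any logarithmic factor. We never construct these regions. They are separated by a few straight segments, which we trace through a triangulation of low stabbing number. This leaves only ordinary triangle range queries and interval queries on one fixed list of the sites.
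\end{abstract}

\section{Introduction}

Nearest neighbor searching asks us to store a set $S$ of $n$ sites so that the site closest to a query point can be found quickly. When the sites lie in a simple polygon $P$ with $m$ vertices, the natural distance between two points is the length of the shortest path between them in $P$. If nothing changes, the geodesic Voronoi diagram solves the problem. It has size $O(n+m)$~\cite{Aronov} and can be built in $O(m+n\log n)$ time~\cite{Oh}. If only the sites change, Agarwal, Arge, and Staals~\cite{AAS} achieve polylogarithmic query and update times by representing Voronoi diagrams implicitly. Brewer and Wang~\cite{BW} recently gave a faster implicit representation that also handles weighted sites.

Less is known when the polygon changes. Goodrich and Tamassia~\cite{GT} support shortest path and ray shooting queries, and Oh and Ahn~\cite{OA} maintain the geodesic convex hull of the sites. The first nearest neighbor data structure for a changing polygon, and the only one we know of, is due to de Berg and Staals~\cite{dBS}. It supports two updates: inserting a site, and inserting a \emph{barrier}, which is a segment that starts on the boundary $\partial P$ and otherwise lies in the interior of $P$.

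\subparagraph{Challenges.}
One barrier may change almost all distances. De Berg and Staals therefore keep a static snapshot, which they rebuild periodically. For a query point $q$ they split $P$ into regions, in each of which all shortest paths from $q$ pass through a common \emph{apex} and are unaffected by recent barriers from there on. The difficulty is to search these regions, since they are bounded by shortest paths. Their solution is built on a balanced geodesic triangulation. It needs algorithms to test points against shortest paths, to intersect shortest paths, and to cover the intersection of two geodesic regions by triangles. It also needs an implicit Voronoi diagram for sites that are separated from the query by a shortest path, with a new point location method.

\subparagraph{Our results.}
We prove the main theorem of~\cite{dBS} without any of these components (Theorem~\ref{thm:main}). After $k$ updates, the apex can change only across $2k$ straight segments. In the Steiner triangulation of Hershberger and Suri~\cite{HS}, these segments meet just $O(k\log m)$ triangles. Inside such a triangle we have a Euclidean range searching problem. All other triangles form $O(k\log m)$ stretches of one fixed tour of the triangulation. Each stretch is connected and thus has a single apex, so we never need to know its shape.

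From~\cite{dBS} we take the periodic rebuilding, the apices and the segments that separate them, and the idea of storing Voronoi diagrams in Chan's partition tree~\cite{Chan}, including the Cauchy--Schwarz estimate for its query time. We use none of their lemmas. The Steiner triangulation replaces their geodesic triangulation, and the other results quoted in Section~\ref{sec:prelim} are ones on which they also build. Touring a structure of low stabbing number to turn ranges into intervals is an idea of Chazelle and Welzl~\cite{CW}.

\subparagraph{Organization.}
Section~\ref{sec:prelim} states the results we quote. Section~\ref{sec:overview} derives the main theorem from a dynamic and a static component, which are the subjects of Sections~\ref{sec:dynamic} and~\ref{sec:static}. Section~\ref{sec:groups} proves an auxiliary lemma, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

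We write $\pi(p,q)$ for the shortest path in $P$ from $p$ to $q$, and $d(p,q)$ for its length. A path in a simple polygon is shortest if and only if it is \emph{locally shortest}: it is polygonal, and it bends only at reflex vertices, where its two edges enclose an angle of more than $180^\circ$ inside the polygon. A \emph{chord} is a segment in $P$ that meets $\partial P$ exactly in its two endpoints. It splits $P$ into two \emph{sides}, and it meets every shortest path in a connected set.

We regard a barrier as an infinitesimally thin spike of the boundary, so $P$ remains simple. Like~\cite{AAS}, on which~\cite{dBS} relies, we assume general position, which can be enforced by symbolic perturbation. No vertex is equidistant from two sites, and no three of the sites, the vertices, and the query point are collinear, except for vertices placed on a common edge. We work in the real RAM, all logarithms are at least~$1$, and $\tilde O$ hides polylogarithmic factors.

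\subparagraph{Shortest path data structures.}
A static polygon can be preprocessed in $O(m)$ time so that the length and the first two edges of any shortest path can be found in $O(\log m)$ time~\cite{Chazelle,GH}. For a changing polygon we use the following.

\begin{lemma}[Goodrich and Tamassia~\cite{GT}]\label{lem:gt}
A simple polygon can be stored in $O(m)$ space so that barrier insertions, ray shooting queries, and shortest path queries take $O(\log^2 m)$ time. A shortest path is returned as $O(1)$ balanced trees on its edges, in which every node stores the length of its subpath.
\end{lemma}

\subparagraph{Static data structures.}
We need three more results.

\begin{lemma}[Hershberger and Suri~\cite{HS}]\label{lem:hs}
In $O(m)$ time we can compute a triangulation of $P$, with Steiner vertices and $O(m)$ triangles, such that every segment in $P$ whose relative interior avoids $\partial P$ meets $O(\log m)$ triangles.\footnote{Our triangles are closed. This affects only the constant: a triangle that merely touches the segment is entered by one of two slightly shifted copies of it, or by one of $O(1)$ tiny segments around its endpoints.}
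\end{lemma}

\begin{lemma}[{Chan~\cite[Corollary~6.2]{Chan}}]\label{lem:chan}
For $n$ points in the plane, we can compute in $O(n\log n)$ time a family of \emph{canonical subsets} of total size $O(n\log\log n)$ with the following property. The points in any query triangle can be reported, in $O(\sqrt n)$ expected time, as a disjoint union of canonical subsets $G_i$ for which $\sum_i |G_i|^{1/4}$ has expectation $O(\sqrt n)$.
\end{lemma}

Chan allows any fixed exponent below $1/2$, and his query bounds hold with high probability. They then also hold in expectation, as a query never needs more than linear time.

\begin{lemma}[{Agarwal, Arge, and Staals~\cite[Section~5.1]{AAS}}]\label{lem:aas}
After $O(m)$ time preprocessing of $P$, the following holds for every diagonal of $P$. Any $g$ sites on one side of the diagonal can be stored in $O(g)$ space, in $O(g(\log g+\log^2 m))$ time, so that the site nearest to a query point on the other side can be found in $O(\log g\log m)$ time.
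\end{lemma}

\section{Overview of the data structure}\label{sec:overview}

We keep the current polygon $P$ in the data structure of Lemma~\ref{lem:gt}. We also keep a \emph{snapshot}: the polygon $P_0$ and the sites $S_0$ at the time of the last rebuild, with geodesic distance $d_0$. The sites and barriers from the $k$ updates since then are \emph{new}, and we keep them in a list. The snapshot has to answer the following type of query.

\begin{definition}\label{def:cell}
Let $E$ be a set of pairwise non-crossing segments in $P_0$ that contain no site, and whose relative interiors avoid $\partial P_0$. The \emph{cells} of $E$ are the connected components of $P_0\setminus\bigcup E$. Suppose that every cell $C$ has an \emph{apex} $a_C\in P_0$ and a \emph{weight} $w_C$. A \emph{cell query} consists of $E$ and an oracle that returns $a_C$ and $w_C$ when given a point of $C$. It asks for a site $s\in S_0$ that minimizes $w_C+d_0(a_C,s)$, where $C$ is the cell containing~$s$.
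\end{definition}

In Section~\ref{sec:dynamic} we show that finding the nearest site in $S_0$ is a cell query.

\begin{theorem}\label{thm:dynamic}
Given $q\in P$, we can set up in $O(1+k\log^2 m)$ time a cell query with $|E|\le 2k$ such that $d(q,p)=w_C+d_0(a_C,p)$ for every cell $C$ and every $p\in C$. Its oracle takes $O(\log^2 m)$ time per call.
\end{theorem}

In Section~\ref{sec:static} we build the static \cellquery{} data structure.

\begin{theorem}\label{thm:static}
A polygon with $m$ vertices and $n$ sites can be stored in $O(n(\log\log n+\log m)+m)$ space, in $O(m+n\log n(\log\log n+\log^2 m))$ time, so that a cell query with at most $h\ge1$ segments takes $O(h\log m)$ oracle calls and
\[
  O(h\sqrt n\log^{3/2}m)+\tilde O(hn^{1/3}+n^{2/3})
\]
additional expected time.
\end{theorem}

Together they give the main theorem of~\cite{dBS}. The bounds stated there are the ones below, with an extra factor $\log\log n$ on the term $m^{3/4}$ and an extra term $m^{1/4}\log n\log^2 m$ in the query time.

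\begin{theorem}\label{thm:main}
A simple polygon with $m$ vertices and a set of $n$ sites in it can be maintained under insertions of barriers and sites in $O(n(\log\log n+\log m)+m)$ space, so that an insertion takes $O(n^{3/4}\log n(\log\log n+\log^2 m)+m^{3/4})$ amortized time, and a nearest neighbor query takes $O((n^{3/4}+m^{1/4}n^{1/2})\log^{3/2}m)$ expected time.
\end{theorem}

\begin{proof}
After each rebuild we set $K=\lceil(n+m)^{1/4}\rceil$, and we rebuild again after $K$ updates. So $k\le K=\Theta(n^{1/4}+m^{1/4})$ at all times. The construction time of Theorem~\ref{thm:static} divided by $K$ is within the claimed update time, and so is the $O(\log^2 m)$ time of Lemma~\ref{lem:gt}. The same two results give the space bound.

Now consider a query $q$. If $m>n^3$, we compute the distance to every site using Lemma~\ref{lem:gt}. This takes $O(n\log^2 m)=O(m^{1/4}n^{1/2}\log^{3/2}m)$ time, since $\sqrt{n\log m}=O(m^{1/4})$. If $m\le n^3$, we do this only for the new sites. We find the nearest site in $S_0$ by Theorems~\ref{thm:dynamic} and~\ref{thm:static} with $h=2K$, and return the best candidate. The expected time is
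\[
  O(K\sqrt n\log^{3/2}m)+\tilde O(Kn^{1/3}+n^{2/3}).
\]
All hidden logarithms are now $O(\log n)$, and $K=\Omega(n^{1/4})$, so the first term dominates.
\end{proof}

\begin{remark}
A barrier that also ends on $\partial P$ cuts the polygon in two. Lemma~\ref{lem:gt} covers this case, as it holds for connected planar subdivisions. We then store each component of $P_0$ separately and query only the one containing $q$. Cells outside the component of $P$ that contains $q$ get weight $\infty$. Nothing else changes.
\end{remark}

\section{From shortest paths to a cell query}\label{sec:dynamic}

In this section we prove Theorem~\ref{thm:dynamic}. A \emph{tip} is a reflex vertex of $P$ that does not lie on $\partial P_0$. Every tip was created as the free endpoint of a new barrier, so there are at most $k$ tips.

\begin{lemma}\label{lem:old}
For $x,p\in P$ we have $d(x,p)=d_0(x,p)$ if and only if $\pi(x,p)$ does not bend at a tip.
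\end{lemma}

\begin{proof}
A tip is interior to $P_0$, so a bend at a tip can be shortcut in $P_0$. Any other bend is at a point of $\partial P_0$. There the two edges enclose an angle of more than $180^\circ$ inside $P$, and hence inside $P_0$. So a path $\pi(x,p)$ with only such bends is locally shortest in $P_0$.
\end{proof}

Fix the query point $q$. For $p\in P$, let $a(p)$ be the last tip at which $\pi(q,p)$ bends, or $q$ if there is none. By Lemma~\ref{lem:old},
\begin{equation}\label{eq:apex}
  d(q,p)=d(q,a(p))+d_0(a(p),p).
\end{equation}

\subparagraph{Computing the segments.}
For a tip $v$, let $e_v$ be the segment that prolongs the last edge of $\pi(q,v)$ from $v$ until it hits $\partial P$. This is a chord, unless the prolongation is blocked immediately and $e_v=\{v\}$. Let $E$ consist of the new barriers and the segments $e_v$. Computing $E$ takes one shortest path query and one ray shooting query per tip.

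For every $x\in e_v$, the path $\pi(q,v)$ followed by the segment $vx$ is locally shortest, so it equals $\pi(q,x)$. As shortest paths are unique, no two segments $e_v$ cross. They do not cross barriers either, and by general position no segment of $E$ contains a site. So $E$ is as required by Definition~\ref{def:cell}. The next lemma is the basic property of shortest path maps~\cite{GHLST}, applied to the tips only.

\begin{lemma}\label{lem:constant}
The point $a(p)$ is the same for all points $p$ in a cell of $E$.
\end{lemma}

\begin{proof}
Let $v$ be a tip. If $e_v=\{v\}$, then no direction into $P$ at $v$ makes an angle of more than $180^\circ$ with the last edge of $\pi(q,v)$, so no shortest path from $q$ bends at $v$.

Otherwise, call the side of $e_v$ that does not contain $q$ the \emph{pocket} of $v$, and let $p\notin e_v$. If $p$ is in the pocket, then $\pi(q,p)$ meets $e_v$, and therefore passes through $v$. It must bend at $v$, as $e_v$ contains neither $p$ nor another reflex vertex. Conversely, if $\pi(q,p)$ bends at $v$, then it turns past $e_v$ into the pocket. It cannot meet $e_v$ again, so $p$ is in the pocket.

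A cell avoids the new barriers, so it is a connected subset of $P$. It also avoids every $e_v$, so it lies inside or outside each pocket. Hence the paths from $q$ to its points all bend at the same tips. The last of these is the one farthest from $q$.
\end{proof}

We can thus set $a_C=a(p)$ and $w_C=d(q,a(p))$ for any $p\in C$. Equation~\eqref{eq:apex} is then the identity claimed in Theorem~\ref{thm:dynamic}.

\subparagraph{Answering an oracle call.}
Given $p$, we obtain $\pi(q,p)$ from Lemma~\ref{lem:gt}. By Lemma~\ref{lem:old}, a vertex $x$ of this path satisfies $d(x,p)=d_0(x,p)$ exactly if it is $a(p)$ or comes after $a(p)$. So we find $a(p)$ by binary search. Each of the $O(\log m)$ steps reads $d(x,p)$ from the trees that represent the path, and computes $d_0(x,p)$ in $O(\log m)$ time in the snapshot. The trees also give $d(q,a(p))$. This completes the proof of Theorem~\ref{thm:dynamic}.

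\section{Static cell query data structure}\label{sec:static}

In this section we prove Theorem~\ref{thm:static}. From here on nothing changes, so we write $P$, $S$, and $d$ for $P_0$, $S_0$, and $d_0$.

Let $\T$ be the triangulation of Lemma~\ref{lem:hs}, preprocessed for point location~\cite{Kirkpatrick}. We assign each site to one triangle containing it. Let $S_T$ be the set of sites assigned to $T$, and let $n_T=|S_T|$.

We traverse the dual graph of $\T$ depth first, and write down a triangle whenever we enter it or return to it. In the resulting \emph{tour}, consecutive triangles share an edge, and every triangle occurs at least once and at most four times. Let $L$ be the list of all sites, ordered by the first occurrence of their triangle. Each triangle stores its positions in the tour. Each position stores the number of sites whose triangle has occurred so far.

Consider a cell query with $|E|\le h$. Let $h_T$ be the number of segments that meet the triangle $T$, and call $T$ \emph{touched} if $h_T>0$. By Lemma~\ref{lem:hs}, $\sum_T h_T=O(h\log m)$.

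\begin{lemma}\label{lem:pieces}
In $\tilde O(h)$ time we can compute
\begin{enumerate}[(a)]
\item a subdivision of every touched triangle $T$ into $O(h_T)$ triangular \emph{pieces}, and
\item $O(h\log m)$ disjoint intervals of $L$ that together contain all sites of untouched triangles,
\end{enumerate}
such that the sites in each piece, and those in each interval, lie in a single cell. We also obtain a point of that cell.
\end{lemma}

\begin{proof}
We find the touched triangles by walking along each segment through $\T$.

For (a), we clip the $h_T$ segments to $T$. They do not cross, so a plane sweep gives a triangulation of $T$ into $O(h_T)$ pieces whose interiors avoid $E$. For a closed piece $\tau$, the set $\tau\setminus\bigcup E$ lies between the interior of $\tau$ and its closure, so it is connected. It contains the centroid of $\tau$ and all sites in $\tau$.

For (b), we sort the positions of the touched triangles. Removing them breaks the tour into $O(h\log m)$ stretches. The union of the triangles in a stretch is connected and avoids $E$, so it lies in one cell, and any of its points represents that cell. The sites whose triangle first occurs in the stretch lie in this union and form an interval of $L$. Every untouched triangle first occurs in some stretch.
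\end{proof}

\subsection{Second level data structures}

It remains to find the site nearest to a given apex within a piece or an interval. For this we store certain groups of sites as in the following lemma, which we prove in Section~\ref{sec:groups}.

\begin{lemma}\label{lem:groups}
After $O(m+n\log(n+m))$ time preprocessing that uses $O(m)$ space, a set $G\subseteq S$ of $g$ sites can be stored for nearest neighbor queries from any point of $P$ with
\begin{enumerate}[(a)]
\item $O(g)$ space, $O(g(\log g+\log^2 m))$ construction time, and $O(\log g\log m)$ query time, if $G\subseteq S_T$ for some $T\in\T$, and
\item an extra factor $\log m$ in each of these bounds in general.
\end{enumerate}
\end{lemma}

\subparagraph{Data structure for pieces.}
We apply Lemma~\ref{lem:chan} to every nonempty set $S_T$, and store each canonical subset using Lemma~\ref{lem:groups}(a).

\subparagraph{Data structure for intervals.}
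We cut $L$ into $O(n^{2/3})$ \emph{blocks} of at most $\lceil n^{1/3}\rceil$ consecutive sites, and store each block using Lemma~\ref{lem:groups}(b).

\subsection{Analysis}

\subparagraph{Query time.}
We apply Lemma~\ref{lem:pieces}, and call the oracle once for each of the $O(h\log m)$ pieces and intervals. In each of them we find the site nearest to its apex, as described next. Among these candidates we return the one that minimizes weight plus distance. This is correct because every site is in a piece of its triangle or in an interval, and each of these has a single apex and weight.

For a piece of $T$, Lemma~\ref{lem:chan} gives the sites of $S_T$ in the piece as canonical subsets $G_i$, and we query each of them with the apex. Since $\log|G_i|=O(|G_i|^{1/4})$, this takes $O(\sqrt{n_T}\log m)$ expected time. Each segment meets $O(\log m)$ triangles, which hold at most $n$ sites in total. So by the Cauchy--Schwarz inequality,
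\[
  \sum_T h_T\sqrt{n_T}
  \;=\;\sum_{e\in E}\ \sum_{T:\,T\cap e\ne\emptyset}\sqrt{n_T}
  \;=\;O\bigl(h\sqrt{n\log m}\bigr).
\]
All pieces together thus take $O(h\sqrt n\log^{3/2}m)$ expected time.

An interval consists of whole blocks and $O(n^{1/3})$ other sites. We query the blocks with the apex, and compute the distance to each of the other sites directly. The intervals are disjoint, so no block is queried twice. All intervals together thus take $\tilde O(n^{2/3}+hn^{1/3})$ time.

\subparagraph{Construction time.}
The triangulation, the tour, the list, and the canonical subsets take $O(m+n\log(n+m))$ time. The canonical subsets have total size $O(n\log\log n)$, so storing them takes $O(n\log\log n(\log n+\log^2 m))$ time. The blocks take $O(n\log m(\log n+\log^2 m))$ time. The term $n\log^3 m$ is $O(n\log n\log^2 m)$ if $m\le n^2$, and $O(m)$ otherwise. The total is therefore $O(m+n\log n(\log\log n+\log^2 m))$.

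\subparagraph{Space usage.}
The canonical subsets use $O(n\log\log n)$ space, the blocks use $O(n\log m)$, and everything else uses $O(n+m)$. This completes the proof of Theorem~\ref{thm:static}.

\section{Searching a group of sites}\label{sec:groups}

Both parts of Lemma~\ref{lem:groups} follow directly from Lemma~\ref{lem:aas}. Part (b) is the construction of Arge and Staals~\cite{AS,AAS}, which we repeat for completeness.

\begin{proof}[Proof of Lemma~\ref{lem:groups}]
(a) For every triangle $T$ with $n_T>0$, we prolong each edge of $T$ that is not on $\partial P$ to a chord, by walking through $\T$. We add the $O(\min(n,m))$ endpoints of these chords to $P$ as vertices, which makes the chords diagonals and changes no distance. Then we do the preprocessing of Lemma~\ref{lem:aas}.

For $G\subseteq S_T$ we store the data structure of Lemma~\ref{lem:aas} for each of the at most three chords of $T$, and the Euclidean Voronoi diagram of $G$. If the query point $p$ lies in $T$, its distances to $G$ are Euclidean, and we locate $p$ in this diagram. Otherwise, the shortest path from the centroid of $T$ to $p$ leaves $T$ across one of the chords, possibly at an endpoint, and cannot cross back. So this chord separates $p$ from $G$, and we query its data structure. The first two edges of the path identify the chord, in $O(\log m)$ time.

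(b) We compute once, in $O(m)$ time, a balanced decomposition of $P$~\cite{Chazelle,GHLST}. This is a binary tree of height $O(\log m)$ whose root is $P$, whose inner nodes split their subpolygon along a diagonal, and whose leaves are triangles. We assign each site of $G$ to a leaf containing it. At every non-root node with sites below it, we store these sites as in Lemma~\ref{lem:aas}, for the diagonal of the parent. A leaf also stores the Euclidean Voronoi diagram of its sites. Each site is thus stored $O(\log m)$ times.

To query with $p$, we follow the path from the root to a leaf containing $p$. Every site is either assigned to this leaf, where distances are Euclidean, or lies below a sibling of a node on the path. In the latter case the diagonal of their parent separates it from $p$. So $O(\log m)$ queries find the nearest site.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

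The implicit Voronoi diagram of Brewer and Wang~\cite{BW} meets the time bounds of Lemma~\ref{lem:groups}(a) for arbitrary sets of sites. We did not use it, so that the simplification does not rest on a stronger tool than those in~\cite{dBS}. Deleting barriers, which de Berg and Staals pose as an open problem, remains open. After a deletion, a shortest path in $P$ need not be a path in the snapshot, and Lemma~\ref{lem:old} fails.

\end{document}
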